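\documentclass[aps,amssymb,amsmath]{revtex4}

\begin{document}

\title{Age dependence of the conductance dip in an interacting disordered insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In insulating granular aluminium, the writing and the erasure of a conductance dip depend on the time elapsed since the quench. We derive this ageing for a lattice electron glass with finite-range interactions of any strength. The derivation holds for a broad distribution of rates, at times for which the unfrozen transitions do not percolate. For any gate step, the dip grows as a logarithm plus a bounded function of the ratio of writing time to age. The same function fixes the erasure time, and full scaling survives at zero age. For interacting two-state systems we find an exact relation between young and old erasure curves. We also obtain closed forms for both protocols, with a single ageing parameter. In the dilute limit, the energy dependence of the rates sets the sign of the effect: tunnelling between metallic grains gives the observed hardening, while Metropolis rates give the opposite.
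\end{abstract}

\maketitle

\section{Introduction}

Several disordered insulators remember the gate voltages applied to them at low temperature. In indium oxide \cite{BenChorin,Vaknin} and granular aluminium \cite{Grenet07}, a stay at a fixed voltage digs a dip in the curve $G(V_g)$, whose depth increases roughly as the logarithm of time. Delahaye and Grenet \cite{DG} discovered that this dynamics depends on the age of the sample. The growth of a new dip accelerates when the writing time reaches the age. A young sample takes longer to erase a dip than to write it, yet its erasure curves still scale with the writing time. They left open why this scaling survives, and whether a Coulomb glass \cite{Davies} can behave in this way.

Later experiments related writing and erasure by an empirical superposition principle, and showed that gate changes do not reset the age \cite{GD10,GDC}. They were taken to rule out isolated two-level systems \cite{GD10}. The existing analytical descriptions \cite{Grenet07,Amir} concern old samples. Ageing \cite{Grempel} and the two dips experiment \cite{Meroz} have been studied numerically in Coulomb glasses, but we know of no derivation of the age-dependent laws.

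This article gives such a derivation for an interacting model. We first define the model and reduce its dynamics to that of finite clusters. We then recall the protocols performed on old samples, before treating samples of arbitrary age. The last part determines the sign of the effect and compares the results with experiment. The work is theoretical and contains no new data.

\section{Model}

The slow variables are occupations $n_i\in\{0,1\}$ on a finite part $\Lambda$ of a $d$-dimensional lattice. Their energy under the gate voltage $V_{ga}$ is
\begin{equation}
H_a(n)=\sum_i(\omega_i+h_i^a)n_i+\sum_{i<j}U_{ij}n_in_j .
\end{equation}
All coefficients are bounded, $|h_i^a|\le h$, and $U$ has a finite range. Nothing is assumed small compared with the temperature $T$ ($k_B=1$).

The system evolves by a prescribed set of \emph{moves}. A move is either a flip of one $n_i$ (a fluctuator, or a site exchanging an electron with the conducting network), or a hop, which exchanges two occupations at a bounded distance. A move $b$ of energy cost $\epsilon$ has the rate $\lambda_bk(\epsilon)$, where $k(\epsilon)=e^{-\epsilon/T}k(-\epsilon)>0$ and $\ln k$ is locally Lipschitz. The prefactors have the usual $1/\lambda$ distribution:
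\begin{equation}
\lambda_b=\tau_0^{-1}e^{-L\xi_b},
\end{equation}
with independent $\xi_b$, uniform in $[0,1]$, and $L\gg1$.

As in fluctuator models \cite{Grenet07,Kozub}, the slow variables modulate a current carried by faster electrons. We therefore take the conductance to be
\begin{equation}
G_a(n)=|\Lambda|^{-1}\sum_i g_i(n,h^a),
\label{G}
\end{equation}
where $g_i$ is any bounded function of the variables within a fixed distance of $i$, Lipschitz in $h^a$.

The quench leaves a configuration $\sigma$. The sample then spends a time $t_1$ (its age) under $V_{g1}$, a time $t_2$ under $V_{g2}$, and a time $t$ under $V_{g1}$ again. The times $t_1$ and $t_2$ are the $t_{w1}$ and $t_{w2}$ of Ref.~\cite{DG}. Following Ref.~\cite{GD10}, the dip is measured against a reference voltage $V_{gr}$:
\[
\Delta G=\mathbb E\,[G_r-G_2].
\]
Each conductance is read after the same history, followed by a visit of duration $\theta$ to the corresponding voltage.

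The variables $(\omega,U,h^1,h^2,h^r,\sigma)$ may have any joint law that is independent of the $\xi_b$ and invariant under the \emph{exchange} $h^2\leftrightarrow h^r$. The exchange symmetry says that these two voltages are equivalent as long as neither has been applied. Well separated dips correspond to independent $h^a$.

Time is measured in units of $\tau_0e^{uL}$, so that $u\in(0,1)$ is the fraction of moves faster than the experiment. Choose a distance beyond which two moves share no site, do not affect each other's rates and never enter the same $g_i$. Moves within this distance are called neighbours. We assume
\begin{equation}
uz<1,
\label{sub}
\end{equation}
where $z$ bounds the number of neighbours of a move.

\subsection*{Reduction to clusters}

Pick a move $b$, and declare every other move fast with probability $u$. Let $\mathcal C$ consist of $b$ and the fast moves connected to it through fast neighbours, and put $N=|\mathcal C|$. By Eq.~(\ref{sub}) and comparison with a branching process, $N$ has an exponential tail. Occupations not touched by $\mathcal C$ are held at $\sigma$.

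The fast moves of $\mathcal C$ divide the configurations into classes of mutually accessible states. These classes do not depend on the gate voltage. Let $\Pi_a$ be the Gibbs average within each class, and $B_a$ the generator of $b$ with unit prefactor. Define
\begin{equation}
K_a=\Pi_aB_a\Pi_a,\qquad \Gamma_a=\Pi_a\sum_i g_i(\cdot,h^a),
\end{equation}
where the sum contains the terms that $\mathcal C$ enters. On the classes accessible from $\sigma$, $K_a$ generates an irreducible reversible chain. We write $\langle\cdot\rangle=|\Lambda|^{-1}\sum_b\mathbb E[\cdot]$.

\medskip\noindent\textbf{Result 1.} \emph{For fixed $t_1,t_2,t\ge0$ and $\theta>0$, uniformly in $\Lambda$,}
\begin{equation}
L\,\Delta G=D+O\!\left(\frac{\ln^2L}{L}\right),\qquad
D=\int_0^\infty\frac{d\lambda}{\lambda}\,f(\lambda t_1,\lambda t_2,\lambda t,\lambda\theta),
\label{red}
\end{equation}
\emph{where}
\begin{equation}
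f(\alpha,\beta,\eta,\vartheta)=\Big\langle\big[e^{\alpha K_1}e^{\beta K_2}e^{\eta K_1}
\big(e^{\vartheta K_r}\Gamma_r-e^{\vartheta K_2}\Gamma_2\big)\big](\sigma)\Big\rangle .
\label{f}
\end{equation}

The proof is given in the Appendix. It applies equally to histories with more steps. From now on we study $D$. The letter $c$ denotes constants that never depend on $L$ or $\Lambda$, and all norms are supremum norms.

The chains on a cluster have at most $4^N$ states. Their stationary weights and nonzero rates are at least $e^{-cN}$. Joining any two states by a path and applying the Cauchy--Schwarz inequality gives a spectral gap of at least $e^{-cN}$. With $\pi$ the equilibrium projector, it follows that
\begin{equation}
\|e^{vK}-\pi\|\le\min\{2,\ e^{cN}\exp(-ve^{-cN})\}.
\label{mix}
\end{equation}
The function $f$ has two properties.

(a) It is bounded and Lipschitz in each argument, because $\|K_a\|\le c$ and $\|\Gamma_a\|\le cN$. It vanishes at $\beta=0$ by exchange symmetry.

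(b) When one argument $v$ tends to infinity, $f$ lies within $cv^{-\kappa}$ of a limit that does not depend on the arguments to its left. Here $\kappa>0$ is a constant. To see this, use Eq.~(\ref{mix}) for $N\le(\ln v)/2c$ and the tail of $N$ otherwise. By (a), the limit is zero if $v$ is $\eta$ or $\vartheta$.

For small $u$, counting connected sets gives $\mathbb P(N>j)\le(ezu)^j$. Restricting the average to an exchange-symmetric event contained in $\{N>j\}$ therefore multiplies the constants in (a) and (b) by $O(u^j)$.

\section{Previous protocols}

Protocol 1 follows the writing of the dip, $D_w(t_1,t_2)$, which is $D$ at $t=0$. Protocol 2, the two dips experiment \cite{Vaknin}, follows its erasure, $D_e(t_1,t_2,t)$. For $t>0$ the integrand in Eq.~(\ref{red}) is bounded by $c\min\{\lambda t_2,(\lambda t)^{-\kappa}\}$, so we take $\theta\to0$ in $D_e$.

Both protocols were first applied to old samples, $t_1\to\infty$. Independent modes with a $1/\lambda$ spectrum then give a logarithmic growth and an erasure proportional to $\ln(1+t_2/t)$ \cite{Grenet07,Amir}. We need the corresponding limit of our model as a baseline. With $A=f(\infty,\infty,0,0)$ and constants $a_w$ and $a_e$, it reads
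\begin{align}
D_w(\infty,t_2)&=A\ln(t_2/\theta)+a_w+o(1) &&(\theta/t_2\to0),\label{oldw}\\
D_e(\infty,t_2,t)&=\Phi(t/t_2),\qquad \Phi(y)=-A\ln y+a_e+o(1)&&(y\to0).\label{olde}
\end{align}

Indeed, both quantities have the form $\int\tilde f(\lambda t_2,\lambda\tau)\,d\lambda/\lambda$, with $\tau=\theta$ or $t$. Split the integral at $\lambda=(t_2\tau)^{-1/2}$. Below this point, replace the second argument by $0$. Above it, replace the first by $\infty$. By (a) and (b), the errors are $O((\tau/t_2)^{1/2})$ and $O((\tau/t_2)^{\kappa/2})$. Each remaining piece equals $\frac12A\ln(t_2/\tau)$, plus a constant, plus $o(1)$.

When $A\neq0$, the erasure time $t_{\rm er}$ is defined, as in the experiments, by extrapolating the logarithmic part of $D_e$ to zero. For an old sample it is $t_2e^{a_e/A}$.

\section{New protocols}

\subsection{Arbitrary gate steps}

We now let the age be finite, as in Ref.~\cite{DG}, and define the ageing function
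\begin{equation}
F(x)=\int_0^\infty\frac{dy}{y}\,\big[f(y/x,y,0,0)-f(\infty,y,0,0)\big].
\label{F}
\end{equation}

\noindent\textbf{Result 2.} \emph{The function $F$ is continuous on $[0,\infty]$, with $F(0)=0$ and a finite limit $C=F(\infty)$. As $\theta/t_2\to0$, uniformly in the age,}
\begin{equation}
D_w(t_1,t_2)=A\ln(t_2/\theta)+a_w+F(t_2/t_1)+o(1).
\label{write}
\end{equation}
\emph{The erasure curve is a function of $t/t_2$ and $t_1/t_2$, continuous up to $t_1=0$ and $t_1=\infty$. If $A\ne0$,}
\begin{equation}
t_{\rm er}(t_1)=t_{\rm er}(\infty)\,\exp\big[F(t_2/t_1)/A\big].
\label{ter}
\end{equation}

To prove this, subtract from $D$ its value at $t_1=\infty$ and put $y=\lambda t_2$. By (a) and (b), the difference of the two values of $f$ is bounded by $c\min\{y,y^{-\kappa}\}$, whatever the other arguments. Dominated convergence gives all the continuity statements. Together with (a), it also shows that the difference tends to $F(t_2/t_1)$, uniformly in $t_1$, when $t/t_2$ and $\theta/t_2$ tend to zero. Adding Eqs.~(\ref{oldw}) and (\ref{olde}) gives Eqs.~(\ref{write}) and (\ref{ter}).

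The writing curve thus passes from one logarithm to a parallel one, shifted by $C$. At zero age the erasure depends on $t/t_2$ alone, although its characteristic time is multiplied by $e^{C/A}$. This is the combination left unexplained in Ref.~\cite{DG}. It arises because the quench prepares the clusters in the same way in every decade of $\lambda$, and so changes the master curve without introducing a time scale.

\subsection{Interacting two-state systems}

Suppose that all moves are flips. The chain $K_a$ then has two states, $s=\pm1$, however large the cluster and however strong the interactions. The results of this subsection also apply if all moves are hops, with an additional error $O(u^2)$. In that case one-state chains contribute nothing, and more than two states require fast hops at both ends of $b$, hence $N>2$.

Under $K_a$, the mean of $s$ relaxes to a value $m_a$ at a rate $\gamma_a$. Write $\Gamma_a={\rm const}-w_as$, call $s_0$ the initial state, and put
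\[
W=w_2-w_r,\qquad \rho=\gamma_2/\gamma_1 .
\]
Since $W$ is odd under the exchange,
\begin{equation}
\langle WY\rangle=0\quad\text{if $Y$ involves neither $h^2$ nor $h^r$.}
\label{odd}
\end{equation}

\noindent\textbf{Result 3.} \emph{For any gate step and any age,}
\begin{equation}
D_e(t_1,t_2,t)-D_e(\infty,t_2,t)=F\!\left(\frac{t_2}{t_1+t}\right).
\label{ident}
\end{equation}

Composing the three exponential relaxations gives $f(\alpha,\beta,\eta,0)=\langle W\bar s\rangle$, with
\begin{equation}
\bar s=m_1+(m_2-m_1)(1-e^{-\gamma_2\beta})e^{-\gamma_1\eta}
+(s_0-m_1)e^{-\gamma_1(\alpha+\eta)-\gamma_2\beta}.
\end{equation}
By Eq.~(\ref{odd}) we may subtract from $\bar s$ its value at $\beta=0$. The formula $\int_0^\infty(e^{-p\lambda}-e^{-q\lambda})\,d\lambda/\lambda=\ln(q/p)$ then yields
\begin{equation}
D_e=\Big\langle W(m_2-m_1)\ln\Big(1+\frac{\rho t_2}{t}\Big)\Big\rangle
+\Big\langle W(m_1-s_0)\ln\Big(1+\frac{\rho t_2}{t_1+t}\Big)\Big\rangle .
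\label{De2}
\end{equation}
The first term is $\Phi(t/t_2)$. The same calculation in Eq.~(\ref{F}) gives
\begin{equation}
F(x)=\langle W(m_1-s_0)\ln(1+\rho x)\rangle ,
\label{F2}
\end{equation}
which proves Eq.~(\ref{ident}). Using Eq.~(\ref{odd}) again,
\begin{equation}
A=\langle W(m_2-m_1)\rangle,\qquad C=\langle W(m_1-s_0)\ln\rho\rangle .
\label{AC}
\end{equation}

Equation (\ref{ident}) differs from the superposition principle of Ref.~\cite{GD10}, which is
\begin{equation}
D_e(t_1,t_2,t)=D_w(t_1,t_2+t)-D_w(t_1+t_2,t).
\label{sup}
\end{equation}
Taken together, the two relations determine the shape of the curves.

\medskip\noindent\textbf{Result 4.} \emph{In the limit $\theta\to0$, the laws}
\begin{align}
D_w&=A\ln\frac{t_2}{\theta}+a_w+C\,\frac{t_2}{t_1+t_2},\label{cw}\\
D_e&=A\ln\Big(1+\frac{t_2}{t}\Big)+C\,\frac{t_2}{t_1+t_2+t}\label{ce}
\end{align}
\emph{hold uniformly in $t_1,t_2,t$ in each of the following senses.}

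\emph{(i) They hold up to $O(h^3)$, while $A$ and $C$ are $O(h^2)$.}

\emph{(ii) For any $h$, if Eq.~(\ref{sup}) holds within $\delta$ at all times, they hold within $6\delta$ and $7\delta$ respectively.}

\medskip
For (i), a gate change multiplies the Gibbs weights of a cluster by $e^{O(Nh)}$ and the rates $k$ by $e^{O(h)}$. It changes each $g_i$ by $O(h)$. Hence $|m_2-m_1|$ and $|\ln\rho|$ are at most $cNh$, and $|W|\le cN^2h$. The first two derivatives of $\ln(1+\rho x)$ with respect to $\ln\rho$ are bounded by $1$ and $1/4$, so
\[
\Big|\ln\frac{1+\rho x}{1+x}\Big|\le|\ln\rho|,\qquad
\Big|\ln\frac{1+\rho x}{1+x}-\frac{x}{1+x}\ln\rho\Big|\le\frac{\ln^2\rho}{8}.
\]
The first bound gives $\Phi(y)=A\ln(1+1/y)+O(h^3)$. By Eq.~(\ref{odd}) we may subtract $\ln(1+x)$ from the logarithm in Eq.~(\ref{F2}). The second bound then gives $F(x)=Cx/(1+x)+O(h^3)$. This proves (i).

For (ii), letting $t_1\to\infty$ in Eq.~(\ref{sup}) gives $|\Phi(y)-A\ln(1+1/y)|\le\delta$. Put
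\[
\chi(y)=F\Big(\frac{y}{1-y}\Big)-Cy\qquad(0\le y\le1),
\]
so that $\chi(0)=\chi(1)=0$. Take $y=t_2/(t_1+t_2+t)$ and $y'=t/(t_1+t_2+t)$. Inserting Eqs.~(\ref{write}) and (\ref{ident}) in Eq.~(\ref{sup}) gives
\[
|\chi(y+y')-\chi(y)-\chi(y')|\le2\delta\qquad(y+y'\le1).
\]
We conclude by a doubling argument of the type introduced by Hyers \cite{Hyers}. Let $\mu=\max|\chi|$. For $y\le1/2$, the choice $y'=y$ gives $|\chi(y)|\le\mu/2+\delta$. For $y>1/2$, the choice $y'=1-y$ then gives $|\chi(y)|\le\mu/2+3\delta$. Thus $\mu\le6\delta$, which proves (ii).

In both laws the ageing term is $C$ times the fraction of its life that the sample has spent under $V_{g2}$. They satisfy Eq.~(\ref{sup}) exactly, so (i) also derives the superposition principle at weak gate coupling. This includes well separated dips, since the $h^a$ can be small and independent.

At the same order, gate changes do not reset the age. Replace the first step by any sequence of voltages other than $V_{g2}$ and $V_{gr}$, keeping the total duration $t_1$ and the exchange symmetry. The mean of $s$ at the end of this step changes by an amount $\zeta(\lambda)$ that involves neither $h^2$ nor $h^r$. All the $m_a$, and all the $\ln\gamma_a$, agree within $cNh$, so $|\zeta|\le cNh$. By Eq.~(\ref{odd}), the change in $f$ can be written
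\[
\big\langle W\zeta\,e^{-\gamma_1\eta}\,(e^{-\gamma_2\beta}-e^{-\gamma_1\beta})\big\rangle .
\]
Its integral over $d\lambda/\lambda$ is at most $c\langle Nh|W\ln\rho|\rangle=O(h^3)$.

\section{Discussion}

\subsection{Sign and size of the effect}

It remains to show that $C$ can be nonzero, with the observed sign. We take $G$ to be the energy per site, so that the conductance falls as the system relaxes. We let the $h_i^a$ be independent of each other and of all other variables, with a common even density that is non-increasing away from zero.

As $u\to0$ only $N=1$ contributes. The move $b$ is then a two-level system of energy $-\epsilon_as/2$, with $\epsilon_a=E+\phi_a$. Here $E$ includes the interaction with the frozen neighbours. The gate contribution $\phi_a$ is one $h_i^a$ or the difference of two, so its density $p$ is again even and non-increasing away from zero. We have
\begin{equation}
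m_a=m(\epsilon_a)=\tanh\frac{\epsilon_a}{2T},\qquad
\gamma_a=\gamma(\epsilon_a)=k(\epsilon_a)+k(-\epsilon_a),\qquad
W=\frac{\phi_2-\phi_r}{2}.
\end{equation}
In particular $A=\frac12\langle\phi_2\,m(E+\phi_2)\rangle>0$.

\medskip\noindent\textbf{Result 5.} \emph{Let the quench start from infinite temperature, and let $E\ne0$ with positive probability. In the limit $u\to0$, for any gate amplitude, $F$ is strictly increasing if $\gamma$ increases strictly with $|\epsilon|$. It is strictly decreasing if $\gamma$ decreases strictly, and it vanishes if $\gamma$ is constant.}

\medskip
The variables $s_0$ and $\phi_r$ average to zero in Eq.~(\ref{F2}), so
\[
xF'(x)=\tfrac12\langle\phi_2\,m(\epsilon_1)\,q(\epsilon_1,E+\phi_2)\rangle,\qquad
q(\epsilon,\epsilon')=\frac{x\gamma(\epsilon')}{\gamma(\epsilon)+x\gamma(\epsilon')}.
\]
Fix $E>0$ and $|\phi_2|=\phi>0$. Averaging over the sign of $\phi_2$ leaves a positive multiple of
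\[
J(\epsilon_1)=m(\epsilon_1)\,[q(\epsilon_1,E+\phi)-q(\epsilon_1,E-\phi)].
\]
This function is odd. If $\gamma$ increases with $|\epsilon|$, it is positive for $\epsilon_1>0$, because $|E+\phi|>|E-\phi|$. Its average over $\phi_1$ is
\[
\int_0^\infty J(\epsilon)\,[p(\epsilon-E)-p(\epsilon+E)]\,d\epsilon .
\]
The bracket is non-negative and has integral $\mathbb P(|\phi_1|<E)>0$, so the average is positive. For $E<0$ both factors change sign. A decreasing $\gamma$ reverses $J$, and a constant $\gamma$ makes it vanish. This proves the result. Clusters with $N>1$ change $A$ and $C$ by $O(u)$, so a nonzero sign persists at small $u$.

The usual rate laws therefore lead to different behaviours:
\begin{center}
\begin{tabular}{lccl}
\hline
Process & $k(\epsilon)$ & $\gamma(\epsilon)$ & An older sample digs\\
\hline
Tunnelling between metals & $\epsilon/(e^{\epsilon/T}-1)$ & $\epsilon\coth(\epsilon/2T)$ & a smaller dip\\
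Activation over a barrier & $e^{-\epsilon/2T}$ & $2\cosh(\epsilon/2T)$ & a smaller dip\\
Heat bath & $1/(e^{\epsilon/T}+1)$ & $1$ & the same dip\\
Metropolis & $\min(1,e^{-\epsilon/T})$ & $1+e^{-|\epsilon|/T}$ & a larger dip\\
\hline
\end{tabular}
\end{center}
Simulations commonly simplify the energy dependence of the rates (see for instance Ref.~\cite{Bergli}). In the present regime, doing so can reverse the ageing.

The size of the effect is explicit when $u\to0$ and $h\to0$, for a single type of move. Let $\sigma$ be in equilibrium at a temperature $T_0$ for the gate-independent part of the energy. Given $E$, the mean of $s_0$ is $m_0(E)=\tanh(E/2T_0)$. For smooth $\gamma$, expanding Eq.~(\ref{AC}) gives
\begin{equation}
\frac CA=\frac{\langle(m-m_0)(\ln\gamma)'\rangle}{\langle m'\rangle}
\ \longrightarrow\ \int_0^\infty(m_0'-m')\ln\gamma\;dE .
\end{equation}
The last form follows by integration by parts when the density of $E$ is flat over a range much wider than $T$ and $T_0$. For tunnelling between metals, $\ln\gamma=\ln E-\ln m$, and
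\begin{equation}
\frac CA=\ln\frac{T_0}{T}-1+\int_0^\infty\frac{\ln\coth(vT_0/T)}{\cosh^2v}\,dv .
\end{equation}
The integral lies between $0$ and $\pi^2T/8T_0$. After an instantaneous deep quench, a sample of zero age thus has $t_{\rm er}\simeq t_2T_0/(eT)$.

\subsection{Relation to experiments and earlier ideas}

For $A,C>0$, Eqs.~(\ref{cw}) and (\ref{ce}) contain the ageing effects of Ref.~\cite{DG}. The writing curve is s-shaped, and older samples dig smaller dips. The erasure time,
\begin{equation}
t_{\rm er}=t_2\exp\Big[\frac CA\,\frac{t_2}{t_1+t_2}\Big],
\end{equation}
exceeds $t_2$ and returns to it for old samples. Full scaling holds at both $t_1=0$ and $t_1=\infty$. The collapse in $t_2/t_1$, the superposition principle and the insensitivity of the age to gate changes \cite{GD10,GDC} follow as well.

The laws also make predictions without further parameters. The excess logarithmic slope of the writing curve is $Cx/(1+x)^2$, with $x=t_2/t_1$. It peaks exactly at $t_2=t_1$, with height $C/4$. It falls to half of this at $x=3\pm2\sqrt2$, a full width of $1.53$ decades. Equation (\ref{ident}) tests the two-state description at any gate amplitude, using measured curves only.

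Equations (\ref{odd}) and (\ref{F2}) give $F=0$ when $\rho=1$. This agrees with the remark of Ref.~\cite{DG} that independent modes with unchanged relaxation times cannot account for the data. The stronger conclusion of Ref.~\cite{GD10}, that isolated two-level systems are excluded, does not follow from these effects, since our results include $U=0$. It is enough that the systems be asymmetric and that the gate modify their rates. Symmetric two-state particles show no ageing of their zero-field-cooled response \cite{Sasaki}, and correspond here to $E=0$. The mechanism is an instance of the known sensitivity of out-of-equilibrium response to the form of the perturbed rates \cite{Diezemann,Baiesi}.

The theory has definite limits. It does not cover an untruncated Coulomb interaction, or times at which the unfrozen moves percolate. The local form (\ref{G}) of the conductance is an assumption. We have not fitted the data. Finally, Ref.~\cite{GDC} reports a somewhat smaller logarithmic slope in the young regime than in the old one. The two slopes are equal in our limit $L\to\infty$, so that difference is not explained here.

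\section{Conclusion}

The age dependence of dip writing and erasure has been derived for an interacting lattice model with broadly distributed rates, with an error bound independent of the volume. It requires neither a glass transition nor a diverging correlation length. For two-state systems that are weakly coupled to the gate, or that obey superposition, the single number $C/A$ describes the ageing in both protocols. Comparing young and old erasure curves through Eq.~(\ref{ident}), and varying the temperature from which the quench starts, would test this description in granular aluminium and indium oxide.

\appendix
\section{Proof of Result 1}

The proof combines the sorting of rates familiar from percolation treatments of hopping \cite{AHL} with standard averaging over fast variables \cite{PS}.

Apply the exchange to the term $\mathbb E\,G_r$. Then $\Delta G$ is the difference between the means of the same observable $G_2$ after two histories, both ending with a time $\theta$ under $V_{g2}$. Fix $\omega$, $U$, the $h^a$ and $\sigma$. The estimates below are uniform in these variables, but may depend on $u$ and on the durations.

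In our units the $y_b=\ln\lambda_b$ are independent, with density $1/L$ on $[-(1-u)L,uL]$. Put $N_0=c_1\ln L$ and $M=c_2\ln L$, choosing first $c_1$ and then $c_2$ large enough.

\emph{1. Frozen moves.} Call a move mobile if $y_b\ge-M$. This has probability $u+M/L$, so for large $L$ the sizes of mobile clusters have a uniform exponential tail. Delete all other moves, and couple the two dynamics by common Poisson clocks of rates $\lambda_b\max k$. A given $g_i$ is unaffected unless a clock rings for a deleted move that enters $g_i$, or that neighbours a mobile cluster entering $g_i$. The mean number of such moves is bounded, so the error is $O(e^{-M})$.

After the deletion the clusters evolve independently, and no $g_i$ involves two of them. Hence
\[
\Delta G=|\Lambda|^{-1}\,\mathbb E\sum_{\mathcal C}X_{\mathcal C}+O(L^{-2}),\qquad |X_{\mathcal C}|\le c|\mathcal C|,
\]
where $X_{\mathcal C}$ is the contribution of the mobile cluster $\mathcal C$ to the difference between the histories.

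\emph{2. Negligible clusters.} Clusters larger than $N_0$ contribute $O(L^{-2})$. Given the mobile set, a cluster of size $N$ contains two moves with $y\in[-M,3M]$ with probability at most $(4MN/uL)^2$. Such clusters contribute $O(M^2/L^2)$.

If $N\le N_0$ and every $y$ in the cluster exceeds $M$, its gap is at least $e^{M-cN_0}$. The final step then erases the difference between the histories up to $O(L^{-2})$, as in Eq.~(\ref{mix}).

Each remaining cluster has $N\le N_0$, one move $b$ with $|y_b|\le M$, and $y>3M$ for all its other moves.

\emph{3. Averaging.} During one step, the generator of such a cluster is $Q+\lambda B$, where $Q$ contains the fast moves and $\lambda=\lambda_b\le e^M$. The operator $S=\int_0^\infty(e^{vQ}-\Pi)\,dv$ satisfies $QS=\Pi-1$ and $\|S\|\le e^{cN-3M}$.

Let $\psi$ be a function of the class, and put $\psi_v=e^{v\lambda K}\psi$. Since $Q\psi_v=0$ and $K\psi_v=\Pi B\psi_v$,
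\[
(\partial_v-Q-\lambda B)(\psi_v+\lambda SB\psi_v)=\lambda^2(SBK-BSB)\psi_v .
\]
Markov semigroups are contractions, so Duhamel's formula gives, for bounded $v$,
\[
\|e^{v(Q+\lambda B)}\psi-\psi_v\|\le c(\lambda+\lambda^2v)\|S\|\,\|\psi\|\le c\,e^{cN_0-M}\|\psi\| .
\]
The classes do not depend on the gate, so this estimate can be applied to each step in turn.

The observable itself is not a function of the class. However, during the last interval $e^{-2M}$ of the final step, $b$ acts with probability $O(e^{-M})$. Over the same interval $Q$ replaces the observable by $\Gamma_2$, with an error at most $cN_0e^{cN_0}\exp(-e^{M-cN_0})$. Omitting this interval from the reduced evolution costs $O(N_0e^{-M})$. Therefore $X_{\mathcal C}=X(\lambda_b)+O(L^{-2})$, where $X(\lambda)$ is the same difference computed with the generators $\lambda K_a$ and the observable $\Gamma_2$.

\emph{4. Summation.} We have $X(0)=0$. With $\|K_a\|\le c$ and Eq.~(\ref{mix}), this gives
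\begin{equation}
|X(\lambda)|\le cN\min\{\lambda,\ 1,\ e^{cN}\exp(-\lambda\theta e^{-cN})\},\qquad
\int_0^\infty|X|\,\frac{d\lambda}{\lambda}\le cN^2 .
\label{Xb}
\end{equation}
For each $b$, build the cluster of Sec.~II by declaring fast the other moves with $y>0$, an event of probability $u$. Consider the condition that no move other than $b$, in this cluster or next to it, has $y\in[-M,3M]$. It is equivalent to the condition on the other moves at the end of step 2, and when it holds the two clusters coincide. It is independent of $y_b$. Given the cluster, it fails with probability at most $cNM/L$.

Integrate over $y_b$, whose density is $1/L$. By Eq.~(\ref{Xb}), dropping the condition costs $O(M/L^2)$, and dropping the restrictions $N\le N_0$ and $|y_b|\le M$ costs $O(L^{-2})$. We obtain
\[
\Delta G=\frac1L\int_0^\infty\frac{d\lambda}{\lambda}\,\langle X(\lambda)\rangle+O(M^2/L^2).
\]
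Undoing the exchange turns $\langle X(\lambda)\rangle$ into $f(\lambda t_1,\lambda t_2,\lambda t,\lambda\theta)$. This proves Eq.~(\ref{red}).

\end{document}
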